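# The Coulomb Branch Metric Of SU(N) Gauge Theory At Small Radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the hyper-Kähler metric on the vacua of pure $\mathcal N=2$ $SU(N)$ gauge theory on $\mathbf R^3\times\mathbf S^1$ at small but non-zero radius, in the region where the three-dimensional dynamics is strongly coupled. It is an absolutely convergent series in the four-dimensional coupling and instanton factor. The leading term is the centered $N$-monopole metric. A product of Gamma functions sums all of four-dimensional perturbation theory, and a Toda flow generates the instanton corrections.

## 1. Introduction

In [1], Seiberg and Witten described the vacua of $\mathcal N=2$ $SU(2)$ gauge theory on a circle of radius $R$. They identified one complex structure and characterized the metric implicitly. They then compared the limit $R\to0$, as a complex manifold, with the Atiyah–Hitchin manifold [2]. For $SU(N)$, Chalmers and Hanany [3] proposed that the three-dimensional vacua form the centered $N$-monopole moduli space. Our aim is to compute the metric itself at small non-zero $R$, for every $N$.

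At finite $R$ the space of vacua is a moduli space of Hitchin's equations on a cylinder [4]. Gaiotto, Moore and Neitzke [5] gave integral equations for its metric. Their iteration requires the BPS masses to be large compared to $1/R$, which fails in the region we study. Chen, Dorey and Petunin [6] extracted from those equations the one-monopole term of the three-dimensional metric. For $N=2$, Salm [7] constructed by gluing gravitational instantons of the relevant type that contain approximately Atiyah–Hitchin regions, and Cao [8] identified this class of spaces with Hitchin and periodic monopole moduli spaces. These results give the leading behavior for $N=2$. We obtain the limit for all $N$, together with every correction to it.

We perturb twistor lines in Deligne's description of the twistor space [9]. This strategy is due to Heller, Heller and Traizet, and to Heller, Heller and Meneses [10]. They treat tame singularities with small weights and find convergent expansions around quiver varieties, in which odd zeta values also appear. Here the singularities are irregular, the limit is a monopole metric, and there are two small parameters, one exponentially smaller than the other.

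Section two sets up the problem and states the result. Section three computes the gluing map of the twistor space and solves for its sections. Section four proves that these sections are the true twistor lines. Section five gives the first corrections and compares them with known results.

Our one physical input is the identification of the vacua with the Hitchin moduli space. The standard mathematical facts that we use are stated where they enter.

## 2. The Moduli Space

### 2.1. The Problem

Choose the normalization of the dynamical scale $\Lambda$ so that the Hitchin system depends on $\varepsilon=(\Lambda R)^N$. We take $\varepsilon>0$ until section 2.4. With $\gamma$ Euler's constant, put

$$L=\log\frac1\varepsilon,\qquad \lambda=\frac1{L-N\gamma},\qquad \kappa=\frac{\varepsilon}{\lambda^N}. \tag{2.1}$$

Thus $\lambda=g_4^2/4\pi^2$, where $g_4$ is the running coupling at the scale $e^{-\gamma}/R$, and $\kappa^2$ is the one-instanton factor. Both tend to zero with $R$.

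Let $X$ be the set of pairs $m=(A,g)$ up to conjugation, where $A$ is a traceless $N\times N$ matrix with a cyclic vector and $g\in PGL_N$ commutes with $A$. Then $g$ is a polynomial in $A$. The space $X$ is a smooth connected affine variety. In terms of the eigenvalues $\eta_i$ of $A$, its symplectic form is

$$\Omega=\sum_i d\eta_i\wedge d\log g(\eta_i).$$

Pick a cyclic vector $a_-$ and put $a_+=ga_-$. Define covectors $c_\pm$ by

$$c_\pm A^ka_\pm=\delta_{k,N-1},\qquad 0\le k\le N-1, \tag{2.2}$$

and set $E_\pm=a_\pm c_\pm$. On the cylinder $s=t+i\theta$, $\theta\sim\theta+2\pi$, consider the Higgs field

$$\varphi=\lambda\,\mathcal A(s)\,ds,\qquad \mathcal A(s)=A+\kappa e^sE_++(-1)^N\kappa e^{-s}E_- . \tag{2.3}$$

Its spectral curve has the form $P(\eta)=\kappa(e^s+(-1)^Ne^{-s})$ with $P$ monic of degree $N$. This is the Seiberg–Witten curve. The factor $\lambda$ means that we measure the scalar field in units of the three-dimensional coupling $g_4^2/R$. So compact subsets of $X$ are regions of strong three-dimensional coupling.

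Hitchin's equations determine a Hermitian metric $h$ with Chern connection $D$. In the basis $e_k=(\lambda A)^{k-1}a_+$, we require $h$ to be comparable to $\mathrm{diag}\,|\varepsilon e^s|^{(2k-N-1)/N}$ as $t\to+\infty$. The symmetry $(s,A,g)\to(-s,-A,g^{-1})$ gives the condition at the other end.

We use three standard facts [4,5,11–13]. The results of [11] apply equivariantly on an $N$-fold cover of the cylinder.

(i) The solution $h$ exists, is unique up to scale, and depends continuously on $m$. The moduli space is hyper-Kähler. In the complex structure of Higgs bundles it contains $X$ as an open set, and its holomorphic symplectic form is a multiple of $\Omega$. We rescale the metric so that this form is $\Omega$, and write $\omega_R$ for the Kähler form.

(ii) On the universal cover of each end there is a holomorphic frame $T$ of eigenvectors of $\varphi$ in which
$$h=1+O\big(\exp(-c\,e^{(|t|-L)/N})\big).$$
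The same bound holds for derivatives. The rate $c>0$ depends only on $N$, and the estimate is locally uniform in $m$.

(iii) For $z\in\mathbf C^*$ the connection $\nabla_z=D+\varphi/z+z\varphi^\dagger$ is flat. Its Stokes data are holomorphic in $z$ and in the corresponding complex structure $I_z$ of the moduli space. The twistor two-form $\int\mathrm{tr}\,\delta\nabla_z\wedge\delta\nabla_z$ has type $(2,0)$ for $I_z$. It is a combination of $z^{-1},1,z$, with residue proportional to $\Omega$ and constant term proportional to $\omega_R$.

The problem is to find $\omega_R$.

### 2.2. Behavior At The Ends

Let $M$ be the monodromy $s\to s+2\pi i$ acting on flat sections of $\nabla_z$. Along the ray $\theta=\pm N\arg z$, $t\to\pm\infty$, there is a unique line $\ell_\pm$ of flat sections that decay fastest. Each $\ell_\pm$ is cyclic for $M$, because the $N$ exponents at an end are permuted transitively and so there is no proper flat subbundle. Hence there is a unique $b_0\in PGL_N$ that commutes with $M$ and sends $\ell_-$ to $\ell_+$.

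When $M$ is near the identity, define

$$M=e^{-2\pi i\lambda\Sigma},\qquad b=z^{-2N\lambda\Sigma}\,b_0,\qquad B(z)=(\Sigma,b)\in X . \tag{2.4}$$

A circuit in $z$ moves the two rays by $\pm2\pi N$ and multiplies $b_0$ by $M^{-2N}$. Therefore $B$ is single-valued. The same definition applies to the holomorphic connection $d+(\lambda/z)\mathcal A\,ds$.

We will also need the involutions

$$z'=-1/\bar z,\qquad \tau(\Sigma,b)=\big(\Sigma^\dagger,(b^\dagger)^{-1}\big).$$

Note that $\tau^*\Omega=-\bar\Omega$.

### 2.3. The Monopole Metric

The space $X$ is also the centered moduli space of $N$ monopoles [2,14]. We write its twistor description as follows. Put

$$F^0_z(A,g)=(A/z,\;e^{2A/z}g).$$

Through each $m\in X$ passes a distinguished holomorphic disc $m(z)$, defined for all $z\in\mathbf C$, with $m(0)=m$ and

$$F^0_{z'}(m(z'))=\tau F^0_z(m(z)). \tag{2.5}$$

These are the monopole twistor lines. They depend real-analytically on $m$ and have normal bundle $\mathcal O(1)^{2N-2}$. If $m_z$ denotes the map $m\mapsto m(z)$, then [15]

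$$\varpi(z):=\frac{m_z^*\Omega}{z}=\frac\Omega z-2i\omega+z\bar\Omega, \tag{2.6}$$

with $\omega=\omega_{\rm mon}$ the Kähler form of the monopole metric.

Let $J_\pm$ be the raising and lowering operators of spin $(N-1)/2$. The axially symmetric monopole is the line

$$m_*(z)=(z\Sigma_*,1),\qquad \Sigma_*=\frac\pi4\Big(\frac{J_-}z-zJ_+\Big). \tag{2.7}$$

The eigenvalues of $\Sigma_*$ are $\frac{i\pi}4(N+1-2j)$, $j=1,\dots,N$. So $e^{4\Sigma_*}$ is a scalar, as (2.5) requires.

### 2.4. The Metric At Small Radius

For a matrix $\Sigma$ with eigenvalues $\sigma_j$, define

$$G_\lambda(\Sigma)=e^{2N\gamma\lambda\Sigma}\prod_{j=1}^N\frac{\Gamma\big(1+\lambda(\Sigma-\sigma_j)\big)}{\Gamma\big(1-\lambda(\Sigma-\sigma_j)\big)} . \tag{2.8}$$

Put

$$F_z=D_z\circ\mathcal W,\qquad D_z(A,g)=\big(A/z,\;e^{2A/z}G_\lambda(A/z)\,g\big). \tag{2.9}$$

Here $\mathcal W=\mathrm{id}+O(\lambda\kappa^2)$ is the wave operator of a Toda flow, defined in (3.4).

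**Theorem.** *Let $N\ge2$ and let $K\subset X$ be compact. There is $\lambda_K>0$ such that the following hold on $K$ for $0<\lambda<\lambda_K$.*

*(a) The exact Kähler form is*

$$\omega_R=\omega_{\rm mon}+\sum_{a\ge1}\ \sum_{j,k\ge0}\lambda^a\kappa^{2j}\bar\kappa^{2k}\,\omega_{ajk}. \tag{2.10}$$

*The $\omega_{ajk}$ are real-analytic forms on $X$, independent of $R$ and $\Lambda$. The series converges absolutely and uniformly on $K$ for $|\lambda|<\lambda_K$, $|\kappa|\le1$.*

*(b) The sum is given by (2.6), where $m(z)$ is the unique holomorphic disc near the monopole disc with $m(0)=m$ and*

$$F_{z'}(m(z'))=\tau F_z(m(z)),\qquad |z|=1. \tag{2.11}$$

*(c) Let $\langle\,\cdot\,\rangle$ be the average over $|z|=1$ along the monopole twistor line. Put $\sigma_{ij}=(\eta_i-\eta_j)/z$ and $x=\mathrm{tr}\,E_+E_-$. Then*

$$\omega_R=\omega_{\rm mon}+i\partial\bar\partial\,\mathrm{Re}\Big\langle\frac{\zeta(3)}6\lambda^3\sum_{i<j}\sigma_{ij}^4+\frac{\zeta(5)}{15}\lambda^5\sum_{i<j}\sigma_{ij}^6+(-1)^N\lambda\kappa^2\frac{x}{z^2}\Big\rangle+O(\lambda^6)+O(\lambda^2|\kappa|^2). \tag{2.12}$$

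A theta angle makes $\varepsilon$ and $\kappa$ complex, and then $L=-\log|\varepsilon|$. Multiplying $\varphi$ by a phase is an isometry. Equation (2.11) is covariant under the corresponding rotation $(A,\kappa,z)\to(e^{i\alpha}A,e^{iN\alpha}\kappa,e^{i\alpha}z)$. So it suffices to prove the theorem for $\varepsilon>0$.

## 3. The Gluing Map

### 3.1. The Toda Flow

Fix $\lambda$ and $z$, put $\mu=\lambda/z$, and let a dot denote $\kappa\,\partial_\kappa$. The equations

$$\partial_sf=-\mu\mathcal Af,\qquad \dot f=-\mu\big(\kappa e^sE_+-(-1)^N\kappa e^{-s}E_-\big)f \tag{3.1}$$

are compatible if

$$\dot E_\pm=\pm\mu[A,E_\pm],\qquad \dot A=-2(-1)^N\mu\kappa^2[E_+,E_-]. \tag{3.2}$$

This is the periodic Toda chain with a time-dependent coupling, whose isomonodromic interpretation is well known [16]. For $N=2$ it is Painlevé III. Regarding $X$ as the reduction of $T^*PGL_N$ by two unipotent subgroups, one sees that (3.2) is the Hamiltonian vector field $V$ given by

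$$\iota_V\Omega=-\mu\,dH,\qquad H=\mathrm{tr}A^2+2(-1)^N\kappa^2x .$$

Use the time $\vartheta\le0$, at which the coupling is $\kappa e^\vartheta$. The first term of $H$ generates

$$\Phi_\vartheta(A,g)=(A,\;e^{2\mu\vartheta A}g).$$

If $m_\vartheta$ is the full trajectory starting at $m$, then $\Phi_{-\vartheta}m_\vartheta$ evolves with the Hamiltonian

$$2(-1)^N\mu\kappa^2e^{2\vartheta}\,\mathrm{tr}\big(e^{2\mu\vartheta A}E_+e^{-2\mu\vartheta A}E_-\big). \tag{3.3}$$

On a compact set, with $\mu$ small, this function and its derivatives are $O(|\mu\kappa^2|e^{\vartheta})$. Picard iteration therefore converges on the whole half-line, and

$$\mathcal W(m)=\lim_{\vartheta\to-\infty}\Phi_{-\vartheta}m_\vartheta \tag{3.4}$$

exists. It is symplectic, and holomorphic in $(m,\mu,\kappa^2)$ for small $\mu$ and $|\kappa^2|<2$. To first order it is displacement by a vector field $V_1$ with

$$\iota_{V_1}\Omega=(-1)^N\mu\kappa^2\,dx+O(\mu^2\kappa^2). \tag{3.5}$$

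### 3.2. The Stokes Data

We now show that *for $m$ and $z$ in compact subsets of $X$ and $\mathbf C^*$, and $\lambda$ small, the connection $d+\mu\mathcal A\,ds$ has*

$$B=F_z(m). \tag{3.6}$$

The second equation in (3.1) is periodic in $s$, so the flow preserves $M$. Moreover

$$\dot f-\partial_sf=\mu\big(A+2(-1)^N\kappa e^{-s}E_-\big)f$$

has bounded coefficients as $t\to+\infty$. So the flow preserves $\ell_+$, and by symmetry $\ell_-$. We may therefore compute $M$ and $b_0$ at $\varepsilon'=\varepsilon e^\vartheta$ and let $\vartheta\to-\infty$. Along the trajectory $A$ stays bounded, while $g^{\pm1}$ and $E_\pm$ are $O(\varepsilon'^{-\delta})$ with $\delta=O(|\mu|)$.

For $t\ge0$, first drop the $E_-$ term. The remaining equation has the Mellin–Barnes solution

$$f_+(s)=\frac1{2\pi i}\int_{\mathrm{Re}\,\nu=1}\Big(\frac{\varepsilon'e^s}{z^N}\Big)^{-\nu}\prod_j\Gamma(1+\nu-\mu\eta_j)\;(\nu-\mu A)^{-1}a_+\,d\nu . \tag{3.7}$$

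To verify this, shift $\nu$ by one and use the following consequence of (2.2):

$$c_+(\nu-\mu A)^{-1}a_+=\mu^{N-1}\Big/\prod_j(\nu-\mu\eta_j).$$

On $\theta=N\arg z$, the solution (3.7) decays like $\exp\big(-N(\varepsilon'e^s/z^N)^{1/N}\big)$ up to powers. So it is the most recessive solution.

The dropped term has integral $O(\varepsilon'^{1-\delta})$ over $t\geq 0$. Propagators on $0\le t\le\log(1/\varepsilon')$ grow by at most $\varepsilon'^{-C\delta}$. Beyond that interval $f_+$ is the solution that grows fastest inward. The Volterra equation for the recessive solution thus gives a relative error $O(\varepsilon'^{1-C\delta})$ at $t=0$.

Now move the contour to $\mathrm{Re}\,\nu=-1/2$, and treat the other end by symmetry. At $t=0$, up to errors $O(\varepsilon'^{1/2-C\delta})$,

$$f_\pm=\Big(\frac{\varepsilon'e^{\pm s}}{z^N}\Big)^{\mp\mu A}\prod_j\Gamma\big(1\pm\mu(A-\eta_j)\big)\,a_\pm,\qquad M=e^{-2\pi i\mu A}.$$

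Solving $f_+=b_0f_-$ costs at most another factor $\varepsilon'^{-C\delta}$. For small $\mu$ the errors vanish in the limit, and

$$b_0=\lim_{\vartheta\to-\infty}\Big(\frac{\varepsilon'}{z^N}\Big)^{-2\mu A}\prod_j\frac{\Gamma(1+\mu(A-\eta_j))}{\Gamma(1-\mu(A-\eta_j))}\;g .$$

By (3.4), $(A,e^{-2\mu\vartheta A}g)$ tends to $\mathcal W(m)$. Substituting (2.1) and (2.4) gives (3.6).

We record one consequence. The dual connection has the same form, with $(A,g,z)$ replaced by $(A^T,(g^T)^{-1},e^{i\pi}z)$. This substitution is a symmetry of (3.2), and $G_\lambda(-\Sigma)=G_\lambda(\Sigma)^{-1}$. Hence the Stokes data of the dual, taken along the rays belonging to $e^{i\pi}z$, are

$$B^{\rm dual}=\big(-\Sigma^T,(b^T)^{-1}\big). \tag{3.8}$$

### 3.3. Solving For The Sections

The map $F_z$ is holomorphic in $(\lambda,\kappa^2)$ and equals $F^0_z$ at $\lambda=0$, for every $\kappa$. It satisfies $F_z^*\Omega=\Omega/z$, since $\mathcal W$ is symplectic and $D_z$ shifts $\log g$ by a gradient.

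Allow two independent discs in (2.11):

$$F_{z'}(\tilde m(z'))=\tau F_z(m(z)),\qquad|z|=1.$$

Prescribe $m(0)$ and $\tilde m(0)$, and work with discs whose Taylor coefficients are absolutely summable. The equation is holomorphic in $m$ and the conjugate of $\tilde m$. It is also holomorphic in $\lambda,\kappa^2,\bar\kappa^2$, regarded as independent complex parameters.

At $\lambda=0$ its linearization is the Čech differential of the normal bundle twisted by $\mathcal O(-2)$. That bundle is $\mathcal O(-1)^{2N-2}$, which has no cohomology, so the linearization is invertible. The implicit function theorem gives a unique nearby solution, holomorphic in all the data.

By compactness, one bound on $|\lambda|$ works for all $m\in K$ and for $|\kappa^2|,|\bar\kappa^2|\le3/2$. For real $\lambda$, conjugate values of $\kappa^2,\bar\kappa^2$, and $\tilde m(0)=m(0)$, uniqueness forces $\tilde m=m$. This solves (2.11).

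The form $\varpi(z)=m_z^*\Omega/z$ has residue $\Omega$ at $z=0$. By (2.11) it obeys $\varpi(z')=-\overline{\varpi(z)}$. It therefore has the form (2.6) for some real $\omega$. This $\omega$ is holomorphic in the three parameters, so it has a convergent expansion (2.10). It remains to prove that $\omega=\omega_R$.

## 4. Comparison To Hitchin's Equations

Reality alone does not single out twistor lines. For instance, (2.5) remains true if $\Sigma_*$ in (2.7) is replaced by any non-zero integer multiple. We will locate the true twistor line at one symmetric vacuum and then continue analytically. The constants $C,c$ in the estimates for this vacuum are independent of $\varepsilon$.

### 4.1. The Symmetric Vacuum

Take $m=m_*(0)$, so that $A$ is nilpotent and $g=1$. In the basis $e_k$,

$$\varphi=(S+qE)\,ds,\qquad q=\varepsilon\big(e^s+(-1)^Ne^{-s}\big),$$

where $Se_k=e_{k+1}$ for $k<N$, $Se_N=0$, and $E=e_1e_N^T$.

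Conjugation by $\mathrm{diag}(e^{2\pi ik/N})$ multiplies $\varphi$ by a phase, and $\varphi$ is symmetric for the antidiagonal bilinear form. By uniqueness, $h=\mathrm{diag}(e^{-\xi_k})$ with $\xi_{N+1-k}=-\xi_k$. Hitchin's equations become

$$\partial\bar\partial\xi_k=\rho_k-\rho_{k-1},\qquad \rho_k=e^{\xi_k-\xi_{k+1}}\ \ (0<k<N),\qquad\rho_0=\rho_N=|q|^2e^{-2\xi_1}. \tag{4.1}$$

The equations with $k\le N/2$ obey a comparison principle (compare [17]). Indeed, suppose a subsolution exceeded a solution. At a positive interior maximum of the difference, take the largest $k\le N/2$ that attains it. Then the subsolution has larger $\rho_k$ and no larger $\rho_{k-1}$, contradicting the sign of the Laplacian.

**Upper bounds.** We use Simpson's estimate [12,18]. If the eigenvalues of $\varphi$ are bounded by $a$ on a disc of radius $d$, then $|\varphi|_h^2\le C(a^2+d^{-2})$ at its center. Apply this on the universal cover, using $|\varphi|_h^2=\sum_{k=0}^{N-1}\rho_k$ and $\prod_{k=0}^{N-1}\rho_k=|q|^2$. With $d=L+1-|t|$, we get

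$$\rho_k\le C/d^2\quad(|t|\le L),\qquad c\le\rho_k|q|^{-2/N}\le C\quad(|t|\ge L). \tag{4.2}$$

**The ends.** For $|t|\ge L$ the functions $\delta_k=\xi_k-\frac{N+1-2k}N\log|q|$ are thus uniformly bounded. In the coordinate $w=\int q^{1/N}ds$, they satisfy

$$\partial\bar\partial\delta_k=e^{\delta_k-\delta_{k+1}}-e^{\delta_{k-1}-\delta_k},$$

with cyclic indices. Since $\sum_k\delta_k=0$, this implies $\partial\bar\partial|\delta|^2\ge c|\delta|^2$. The maximum principle on discs of radius proportional to $|w|$ gives $|\delta|\le Ce^{-c|w|}$. So at this vacuum, (ii) holds for $|t|\ge L+1$ uniformly in $\varepsilon$.

**Lower bounds.** For $q=0$, (4.1) has a solution $\xi^{(l)}$ on $|t|<l$ given by

$$\rho_k=k(N-k)\,\frac{(\pi/4l)^2}{\cos^2(\pi t/2l)} .$$

It is a subsolution for $q\ne0$. By (4.2), we have $\xi_k^{(L+C_0)}\le\xi_k$ for $k\le N/2$ at $|t|=L$, if $C_0$ is a large constant. The inequality then holds for all $|t|\le L$. In particular

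$$|q|e^{-2\xi_1}\le Ce^{-d}d^{2N-2}.$$

The entries of $\varphi^\dagger$ in the basis $e_k$ are $\rho_1,\dots,\rho_{N-1}$ and $\bar qe^{-2\xi_1}$. Therefore

$$\text{every entry of }\varphi^\dagger\text{ is at most }C/d^2\quad\text{for }|t|\le L. \tag{4.3}$$

**The middle of the cylinder.** Rescale $s$ by $1/L$ and $\rho_k$ by $L^2$. The upper and lower bounds give smooth subsequential limits as $\varepsilon\to0$. Each limit is independent of $\theta$ and solves the $q=0$ equations on $(-1,1)$.

It is at least $\xi^{(1)}$, by the lower bound. It is at most $\xi^{(l)}$ for each $l<1$, by comparison, since $\xi^{(l)}$ diverges at $\pm l$. So the limit is $\xi^{(1)}$.

Evaluating $\nabla_z$ on the circle $t=0$ in a unitary frame now gives

$$M=\exp\big(-2\pi i\lambda(\Sigma_*+o(1))\big), \tag{4.4}$$

uniformly for $z$ in compact subsets of $\mathbf C^*$.

### 4.2. A Holomorphic Frame

Next we bring $\nabla_z$ to the form $d+\mu\mathcal A\,ds$ for $|z|\le r$, with $r<1$ independent of $\varepsilon$. The construction is a quantitative version of Mochizuki's prolongation [12]. We carry it out at the symmetric vacuum and, for each fixed $\varepsilon$, at all sufficiently nearby vacua.

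At each end, let $w_j$ be the primitives of the eigenvalues of $\varphi$, as Puiseux series without constant term. Let $\chi$ be a cutoff that vanishes for $|t|\le L+1$ and equals one for $|t|\ge L+2$. The matrix

$$U=\exp\big(-z\chi\,T\,\mathrm{diag}(\bar w_j)\,T^{-1}\big)$$

is single-valued. Write

$$U^{-1}(\bar\partial+z\varphi^\dagger)U=\bar\partial+\beta .$$

By (ii), if $r$ is small then $\beta$ decays like $\exp(-c\,e^{(|t|-L)/N})$ at the ends, with a smaller $c$. With (4.3), this gives

$$\sup|\beta|+\int|\beta|\,dt\,d\theta\le C|z|.$$

The Cauchy kernel of the cylinder, $\frac1{2\pi}\coth\frac{s-s_1}2$, is bounded apart from an integrable pole. So for small $r$ a Neumann series solves $(\bar\partial+\beta)Q=0$ with $Q=1+O(z)$ uniformly. The solution is holomorphic in $z$ and continuous in the vacuum. Since $\beta$ is traceless, $\det Q$ is constant.

In the frame $UQ$ we have $\nabla_z=d+\Psi(s)\,ds/z$, and flatness makes $\Psi$ holomorphic in $s$.

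To find $\Psi$, put $y=1/(\varepsilon e^s)$ and let $\mathfrak b$ denote upper triangular matrices. As $t\to+\infty$,

$$\lambda\mathcal A\in y^{-1}E+S+\mathfrak b+O(y),\qquad Q=Q_0+Q_1y+O(y^2).$$

By (ii), up to terms that vanish to all orders in $y$,

$$\Psi=Q^{-1}\big(\lambda\mathcal A-z\,\partial_sT\,T^{-1}\big)Q+zQ^{-1}\partial_sQ .$$

The matrix $\partial_sT\,T^{-1}$ is single-valued, holomorphic and bounded in the norm $h$. The boundary condition on $h$ then makes it regular and upper triangular at $y=0$. Also $[E,Y]$ is upper triangular for every matrix $Y$. Hence

$$Q_0\Psi Q_0^{-1}\in y^{-1}E+S+\mathfrak b+O(y).$$

The other end is treated in the same way. By Liouville's theorem,

$$\Psi=A_z+\varepsilon e^sE_{+,z}+(-1)^N\varepsilon e^{-s}E_{-,z}.$$

The vectors $a_+=Q_0^{-1}e_1$ and $c_+=e_N^TQ_0$ satisfy (2.2) for $A_z$, and likewise at the other end. So $\Psi=\lambda\mathcal A$ for a point

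$$m(z)=(A_z/\lambda,\,g_z)\in X,\qquad m(0)=m .$$

In the norm $h$, the change of frame and its inverse grow at most like $e^{Cr|w|}$, up to powers. The recessive solution is separated from the others by a factor $e^{c|w|/|z|}$. So for small $r$ the lines $\ell_\pm$ are unchanged, both for $\nabla_z$ and for its dual.

We claim that at the symmetric vacuum

$$m(z)\to m_*(z)\quad\text{uniformly on }|z|\le r\text{ as }\varepsilon\to0. \tag{4.5}$$

At $t=0$ we have $U=1$ and $\partial_s\xi=O(1/L)$. Interior estimates in the variable $s/L$ give $\partial_sQ=O(1/L)$. Since $E_{\pm,z}$ are bounded,

$$A_z=Q^{-1}SQ+O(1/L).$$

So $A_z$ is bounded and its eigenvalues tend to zero.

On $|z|=r$, the monodromy is conjugate to $e^{-2\pi iA_z/z}+O(\varepsilon)$. The error moves eigenvalues by $O(\varepsilon^{1/N})=o(\lambda)$. By (4.4), the characteristic polynomial of $A_z/\lambda$ tends to that of $z\Sigma_*$ on this circle. By the maximum principle it does so on the disc.

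Finally, the bases $A_z^ka_\pm$ are bounded and have determinants bounded away from zero. So $g_z$ is a polynomial in $A_z$ with bounded coefficients, and $\det g_z$ is bounded away from zero. Because the eigenvalues of $A_z$ tend to zero, the constant coefficient is bounded away from zero too. As a polynomial in $A_z/\lambda$, the other coefficients are $O(\lambda)$. Thus $g_z\to1$ projectively, which proves (4.5).

### 4.3. Identification Of The Metric

By (4.4), the Stokes data $B(z)$ of the true solution are defined and holomorphic on the annulus $r/2\le|z|\le2/r$. By (3.6) and (4.5), $B(z)=F_z(m(z))$ for $r/2\le|z|\le r$.

The metric $h$ identifies $\nabla_{z'}$ with the complex conjugate of the dual of $\nabla_z$. Here $\log z'=-\overline{\log(e^{i\pi}z)}$, so the rays for $z'$ are those used in (3.8). Conjugating (3.8) gives

$$B(z')=\tau B(z). \tag{4.6}$$

This holds first for $r/2\le|z|\le r$, and then on the whole annulus by analytic continuation.

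By (4.5) and (4.6), $B(z)$ tends to $F_z^0(m_*(z))$ on the two circles $|z|=r$ and $|z|=1/r$. Since $X$ is affine, the maximum principle gives the same limit between them. The map $F_z$ is close to the biholomorphism $F^0_z$. So $F_z^{-1}B(z)$ continues $m(z)$ past the unit circle, and the continued disc still tends to $m_*(z)$.

By (4.6) this disc solves (2.11). For small $\lambda$ it must therefore be the solution of section 3.3. For each such $\lambda$, continuity gives the same conclusion on an open set of vacua around $m_*(0)$.

On that open set $\varpi(z)=B(z)^*\Omega$, which has type $(2,0)$ for $I_z$ by (iii). Subtract from it Hitchin's twistor form, normalized to have the same residue $\Omega$. The difference is a polynomial in $z$ of degree at most one, with values in the $(2,0)$-forms of $I_z$. As $z$ varies, these forms make up a sum of copies of $\mathcal O(-2)$. The difference is thus a section of a sum of copies of $\mathcal O(-1)$, and so it vanishes.

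Hence $\varpi$ is Hitchin's twistor form. Since $\omega$ is close to $\omega_{\rm mon}$, it is positive, and $\omega=\omega_R$ on the open set.

Both forms are real-analytic. For $\omega_R$ this holds because it is Ricci-flat and Kähler. Enlarge $K$ to the closure of a connected, relatively compact open set containing $m_*(0)$. Then $\omega=\omega_R$ throughout $K$, which proves parts (a) and (b) of the theorem.

## 5. Some Properties Of The Metric

### 5.1. The First Corrections

We need the response of $\omega$ to a small change of gluing. Formulas of this kind appear in [19], and we derive the version we use.

Precompose $F_z^0$ with an infinitesimal displacement $V$ satisfying $\iota_V(\Omega/z)=d\mathcal H$. Let $\delta m(z)$ be the resulting change of the disc, with $\delta m(0)=0$. Put

$$\alpha(z)=m_z^*\big(\iota_{\delta m}\Omega/z\big).$$

This one-form is holomorphic in $z$ on the disc. Its value $\alpha(0)$ has type $(1,0)$, and $-2i\,\delta\omega=d\alpha(0)$.

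By (2.11), the sum $\alpha+d\mathcal H$ goes to minus its conjugate under $z\to z'$. Averaging over the circle gives

$$\alpha(0)+\overline{\alpha(0)}=-2\,d\,\mathrm{Re}\langle\mathcal H\rangle .$$

Thus $\alpha(0)=-2\partial\,\mathrm{Re}\langle\mathcal H\rangle$, and

$$\delta\omega=i\partial\bar\partial\,\mathrm{Re}\langle\mathcal H\rangle. \tag{5.1}$$

The Taylor series of $\log\Gamma$ shows that multiplication by $G_\lambda$ is generated by

$$\mathcal H_{\rm pert}=\sum_{k\ge1}\frac{\zeta(2k+1)}{(k+1)(2k+1)}\,\lambda^{2k+1}\sum_{i<j}\sigma_{ij}^{2k+2}. \tag{5.2}$$

By (3.5), the leading part of $\mathcal W$ is generated by $(-1)^N\lambda\kappa^2x/z^2$. Second-order effects are $O(\lambda^6)$ or $O(\lambda^2|\kappa|^2)$. This proves (2.12) and completes the proof of the theorem.

In the sector with no four-dimensional instantons, $\mathcal W$ is the identity. Writing $\Sigma=A(z)/z$, equation (2.11) then has the closed form

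$$\Sigma(z')^\dagger=\Sigma(z),\qquad e^{4\Sigma}\,G_\lambda(\Sigma)^2\,g(z)\,g(z')^\dagger=1 . \tag{5.3}$$

This includes the three-dimensional monopole effects exactly and all orders in $g_4^2$. By (5.2), the coefficient of $\lambda^a$ in this sector involves products of odd zeta values of total weight $a$. The orders $\lambda$, $\lambda^2$ and $\lambda^4$ are absent.

### 5.2. The Case Of SU(2)

For $N=2$, write $A^2=v$. Then $X$ is the surface $\tilde y^2=x^2v-x$, and the order parameter is $u=v+\kappa^2x$. Up to signs and scale, this is the change of variables used in [1] to expose the Atiyah–Hitchin surface. The theorem shows that the metrics match as well.

Along a monopole twistor line the eigenvalues of $\Sigma$ are $\pm\sigma$, with

$$z^2\sigma^2=v+v_1z+v_2z^2-\bar v_1z^3+\bar vz^4 .$$

The first correction to the Atiyah–Hitchin Kähler potential is therefore

$$\tfrac83\,\zeta(3)\,\lambda^3\,\big(v_2^2-2|v_1|^2+2|v|^2\big).$$

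There are two independent checks. In (5.3), the factor $e^{4\Sigma}G_\lambda^2$ has eigenvalues $e^{\pm f(\sigma)}$, where

$$f(\sigma)=4\lambda L\sigma+2\log\frac{\Gamma(1+2\lambda\sigma)}{\Gamma(1-2\lambda\sigma)} .$$

First, for real $\sigma$ with $|2\lambda\sigma|<1$,

$$f'(\sigma)=4-4\lambda\sum_{n\ne0}\Big(\frac1{|n+2\lambda\sigma|}-\frac1{|n|}\Big).$$

This is the one-loop sum over the massive Kaluza–Klein modes of the $W$ boson, of the form found in [20]. The omitted $n=0$ term would turn the constant $4$ into $4-2/|\sigma|$. That is the Taub–NUT potential of negative mass, which the Atiyah–Hitchin metric already supplies at infinity.

Second, at the symmetric vacuum (5.3) is solved by $g=1$ and constant $\sigma=ik/\lambda$, with $f(\sigma)=i\pi$. Explicitly,

$$8k\log\frac1{\Lambda R}+4\arg\Gamma(1+2ik)=\pi .$$

Up to the normalization of the scale, this is the ultraviolet quantization condition of Zamolodchikov and Zamolodchikov [21] for the sinh-Gordon model at its self-dual coupling. The agreement is expected, because at this vacuum the integral equations of [5] reduce to the thermodynamic Bethe ansatz of that model.

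The theorem concerns compact subsets of $X$, and we have not estimated $\lambda_K$. It does not cover vacua where the scalar field is of order $1/R$ or larger, or theories with hypermultiplets.
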